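# The concordance group modulo squeezed knots has infinite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each odd prime $p$ we construct a slice-torus invariant from the equivariant Seiberg–Witten theory of $p$-fold branched covers, and we prove that these invariants are linearly independent. It follows that the smooth concordance group modulo squeezed knots contains a free abelian subgroup of infinite rank. This answers a question of Feller, Lewark and Lobb.

## 1. Introduction

Let $\mathcal C$ be the smooth concordance group. A *slice-torus invariant* is a homomorphism $\phi:\mathcal C\to\mathbb R$ with $\phi\le g_4$, and with equality on positive torus knots [Liv, Le]. A knot is *squeezed* if it is a slice of a genus-minimizing cobordism between a positive and a negative torus knot. Squeezed knots form a subgroup $\mathcal S$ containing all alternating and all quasipositive knots, and all slice-torus invariants agree on $\mathcal S$ [FLL1].

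Feller, Lewark and Lobb ask [FLL1, Question 3.2]: *does $\mathcal C/\mathcal S$ contain a free abelian subgroup of infinite rank?*

**Previous results.**

- Hedden and Ording showed that $\tau\ne s/2$ [HO].
- Lewark separated the $\mathfrak{sl}_N$ invariants from both [Le].
- Rasmussen invariants in several small characteristics are known to be independent; see [LZ].
- Iida, Sano, Sato and Taniguchi [ISST] showed that the invariant $q_M$ of [IT] lies outside the span of all these.
- Lipshitz [Lip] found infinite-rank summands in algebraic local equivalence groups from Khovanov homology, and six new independent homomorphisms on $\mathcal C$.

To my knowledge, only finitely many slice-torus invariants were known to be linearly independent, and only finite lower bounds were known for the rank of $\mathcal C/\mathcal S$.

**Theorem A.** *There are linearly independent slice-torus invariants $q_p$, one for each odd prime $p$. The group $\mathcal C/\mathcal S$ contains a free abelian subgroup of infinite rank generated by topologically slice knots.*

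Question 3.2 of [FLL1] also asks for a *summand* of infinite rank. We do not obtain one, because our invariants are real-valued.

Theorem A follows from a computation on explicit knots. In the braid group $B_w$ put
$$\delta=\sigma_1\cdots\sigma_{w-1},\qquad J_w=\sigma_{w-1}\cdots\sigma_1\sigma_1\cdots\sigma_{w-1}.$$
The full twist is $\Delta_w^2=\delta^w=\Delta_{w-1}^2J_w$. For $n\ge1$, let $A_{w,n}$ be the closure of $\delta^{nw+1}J_w^{-1}$. It is a positive braid knot of genus
$$g_{w,n}=n\binom w2-w+1.$$
For $\eta\in B_w$ whose closure is a knot, let $K(\eta)$ be the closure of $\eta J_{w+1}\sigma_w\in B_{w+1}$, which is again a knot. Set
$$C_{w,n}=K(\delta^{-nw-1})\,\#\,A_{w,n}.$$

**Theorem B.** *For each odd prime $p$ there is a slice-torus invariant $q_p$ with these properties.*

1. *If $p\mid w$, then $q_p(C_{w,n})=0$ for all $n\ge1$.*
2. *If $p\nmid w$ and $w>2p$, then $q_p(C_{w,n})\ge1-\frac2{p-1}$ for all sufficiently large $n$.*

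*Proof of Theorem A.* Take a prime $p\ge5$ and a finite set of other odd primes. Choose $w>2p$ divisible by all the other primes but not by $p$. Theorem B gives a knot on which $q_p$ is positive and the other invariants vanish. So no $q_p$ with $p\ge5$ occurs in a linear relation. Since $q_3\neq0$, the $q_p$ are independent.

Let $C_p$ be such a knot for the set of odd primes below $p$. The homomorphisms $q_p-q_3$, for $p\geq5$, vanish on $\mathcal S$. Their values on the knots $C_{p'}$ form a triangular matrix with nonzero diagonal, so these knots are independent in $\mathcal C/\mathcal S$.

Every knot is topologically concordant to a strongly quasipositive knot [BF]. Hence every class in $\mathcal C/\mathcal S$ has a topologically slice representative. ∎

**Method.** The idea of [ISST] is that the ordinary Floer homology of a branched cover can force the value of an equivariant invariant. There, $q_M(9_{42})$ is determined because the double cover is an L-space. We use a quantitative form of this idea, Proposition 3.2(c), which resembles a bound of Baraglia [B]. Our covers need not be L-spaces. Instead we arrange that their extreme Floer degrees are governed by a sutured Floer group of rank at most one.

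## 2. Input from Seiberg–Witten theory

Fix an odd prime $p$ and put $h=(p-1)/2$. Let $G$ be the group of $p$-th roots of unity. It acts on cyclic branched covers by rotating the oriented normal planes of the branch set. Floer groups and the (reduced) cohomology of spectra have coefficients in $\mathbb F=\mathbb F_p$.

Put $\mathbb T=S^1\times G$. Then $H^*_{\mathbb T}=\mathbb F[U,v]\otimes\Lambda(u)$, where $U$ and $v$ have degree $2$ and $u$ has degree $1$. The character $\mathbb C_k:(t,g)\mapsto tg^k$ has Euler class $\ell_k=U+kv$.

A *Floer-type spectrum* is a formal desuspension $X=\Sigma^{-R-V}I$. Here $R$ is a real representation of $G$, $V$ is a virtual sum of characters $\mathbb C_k$, and $I$ is a finite pointed $\mathbb T$-complex with $I^{S^1}\simeq S^R$.

We use the following results of Manolescu [M] and Khandhawit [Kh], in the equivariant form of Baraglia and Hekmati [BH].

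**(SW1)** A rational homology sphere $Y$ with a $G$-action, an invariant metric and an equivariant spin$^c$ structure has a Floer-type spectrum $S(Y)$. The spectra $S(Y)$ and $S(-Y)$ are Spanier–Whitehead dual, up to suspension by the kernel of the Dirac operator.

**(SW2)** Let $W$ be a compact connected equivariant spin$^c$ four-manifold with $b_1=0$, whose boundary components $Y_i$ are as in (SW1). There is a stable $\mathbb T$-map
$$S^{\operatorname{ind}W}\to S^{H^+(W)}\wedge\bigwedge_i S(Y_i),$$
where $\operatorname{ind}W$ is the equivariant Dirac index. On $S^1$-fixed points it is the inclusion $S^0\to S^{H^+(W)}$.

We also use the comparison with Heegaard Floer homology; see [LM] and the isomorphism theorems cited there.

**(SW3)** With Manolescu's grading normalization, $H^*_{S^1}(S(Y))$ and $H^*(S(Y))$ have the same graded dimensions as $HF^+(Y,\mathfrak s)$ and $\widehat{HF}(Y,\mathfrak s)$, respectively.

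We need no naturality in (SW3).

## 3. The invariants

### An invariant of spectra

Let $X=\Sigma^{-R-V}I$ be of Floer type. Restrict cohomology classes to $\Sigma^{-R-V}I^{S^1}\simeq S^{-V}$, and identify the Thom class of $S^{-V}$ with $e(V)^{-1}$. This defines a degree-preserving module map
$$\rho:H^*_{\mathbb T}(X)\to H^*_{\mathbb T}[\ell_0^{-1},\dots,\ell_{p-1}^{-1}].$$
It is multiplicative under smash products.

Let $R$ now be a real representation with $R^G=0$. An *$R$-map from $X$ to $X'$* is a stable map $f:X\to S^R\wedge X'$ that is the standard inclusion on $S^1$-fixed points, up to sign. Suppressing the Thom isomorphism, we have
$$\rho(f^*y)=c\,v^{\dim R/2}\rho(y)\quad\text{for some }c\in\mathbb F^\times.\tag{1}$$

Let $H\subset\mathbb T$ be the kernel of $\mathbb C_h$. It has order $p$, and $\widehat H^*(X)=v^{-1}H_H^*(X)$ is Tate cohomology. Define $\nu(X)$ to be the infimum of the integers $j$ for which there is a degree-zero class $y\in v^{-1}H^*_{\mathbb T}(X)$ with
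$$\rho(y)=1,\qquad v^j\,y|_H\in\operatorname{im}\big(H^{2j}_H(X)\to\widehat H^{2j}(X)\big).$$
Clearly $\nu(S^0)=0$. Products of classes give $\nu(X\wedge X')\le\nu(X)+\nu(X')$. By (1), an $R$-map from $X$ to $X'$ gives
$$\nu(X)\le\nu(X')+\tfrac12\dim R.\tag{2}$$

We apply $\nu$ only to spectra that admit $R$-maps to and from $S^0$. For these, (1) gives an integer $b$ with
$$v^b\in\operatorname{im}\rho,\qquad v^b\operatorname{im}\rho\subset H^*_{\mathbb T}.\tag{3}$$
In particular a class $y$ with $\rho(y)=1$ exists. The limit
$$\bar\nu(X)=\lim_{m\to\infty}\nu(X^{\wedge m})/m$$
is finite, is subadditive, and satisfies (2).

**Lemma 3.1.** *Let $DX$ be the dual of $X$.*

1. *If $H_H^{2\lambda-1}(DX)\to\widehat H^{2\lambda-1}(DX)$ is zero, then $\bar\nu(X)\le-\lambda$.*
2. *If $H^i(X)=0$ for $i>t$, then $2\bar\nu(X)\le t$.*

*Proof.* By Tate duality for bounded complexes of $\mathbb F[H]$-modules, the cokernel of $H^j_H(X)\to\widehat H^j(X)$ is dual to the image of $H_H^{-j-1}(DX)\to\widehat H^{-j-1}(DX)$. Taking $j=-2\lambda$ proves the first claim.

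In the second case $H_H^i(DX)=0$ for $i<-t$. So the cokernel vanishes for $j\ge t$, and $2\nu(X)\le t+1$. Apply this to $X^{\wedge m}$ and let $m\to\infty$. ∎

### An invariant of links

Call an oriented link $L$ *admissible* if its $p$-fold cyclic branched cover $\Sigma_p(L)$ is a rational homology sphere. Every knot is admissible. Write $-L$ for the reversed mirror image.

Let $W_L$ be the cover of $D^4$ branched along a pushed-in connected Seifert surface. Its signature $\sigma_p(L)$ is the sum of the Levine–Tristram signatures at the nontrivial $p$-th roots of unity.

Since $p$ is odd, a transfer argument shows that each cover in this section has a unique $G$-invariant spin structure $\mathfrak s_0$. The action lifts to it uniquely. Set
$$X(L)=\Sigma^{-\operatorname{ind}W_L}S(\Sigma_p(L)).$$

Let $S$ be a connected oriented surface in $S^4$ minus some balls, with admissible boundary links $L_i$. Its branched cover $W$ has $b_1(W)=0$ and $H^2(W;\mathbb R)^G=0$. Capping $W$ with the $-W_{L_i}$ gives a cover of $S^4$ branched along a closed surface of self-intersection zero. By the $G$-index theorem, this closed manifold has zero signature and zero equivariant Dirac index. Thus $\sigma(W)=\sum\sigma_p(L_i)$, and (SW2) gives
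$$\text{an }H^+(W)\text{-map from }S^0\text{ to }\bigwedge_iX(L_i).\tag{4}$$

The same index computation and (SW1) show that $X(-L)$, formed with the mirrored choices, is dual to $X(L)$. Applying (4) to $W_L$ and $W_{-L}$ gives $R$-maps from and to $S^0$. We can therefore define
$$N(L)=\frac{2\bar\nu(X(-L))-\frac12\sigma_p(L)}{p-1}.$$

Write $\operatorname{top}(Y)$ for the largest degree in which $\widehat{HF}(Y,\mathfrak s_0)$ is nonzero.

**Proposition 3.2.**

(a) *A connected cobordism $S$ between admissible links gives $N(L_1)\le N(L_0)-\chi(S)/2$.*

(b) *$N$ descends to a subadditive function on $\mathcal C$ with $N(0)=0$ and $N\le g_4$.*

(c) *For every knot $K$, $\ (p-1)N(-K)\le\operatorname{top}(\Sigma_p(K))+\frac34\sigma_p(K)$.*

*Proof.* (a) By duality, (4) gives an $H^+(W)$-map from $X(-L_1)$ to $X(-L_0)$. By (2),
$$(p-1)\big(N(L_1)-N(L_0)\big)\le b^+(W)-\tfrac12\sigma(W)=\tfrac12b_2(W)=-\tfrac12(p-1)\chi(S).$$

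(b) By (a), the value on a knot is independent of choices and is a concordance invariant. For the unknot, the maps to and from $S^0$ have $R=0$, so $N=0$. Then (a) gives $N\le g_4$.

The standard pair of pants from $K_1$ and $K_2$ to $K_1\#K_2$ lies in $S^4$ minus three balls, and its cover has $b_2=0$. It gives a $0$-map from $X(-(K_1\#K_2))$ to $X(-K_1)\wedge X(-K_2)$. Subadditivity follows.

(c) The index of $W_K$ has complex dimension $-\sigma_p(K)/8$. By (SW3), $H^*(X(K))$ vanishes above degree $\operatorname{top}(\Sigma_p(K))+\sigma_p(K)/4$. Apply Lemma 3.1(2). ∎

The function $\lim N(mK)/m$ is sublinear on $\mathcal C\otimes\mathbb Q$. By the Hahn–Banach theorem, used as in [FLL2], there is a homomorphism
$$q_p:\mathcal C\to\mathbb R\quad\text{with}\quad q_p\le N.$$
We fix one. Everything below holds for every such choice.

## 4. The case $p\mid w$

Assume $p\mid w$ and put $d=nw+1$. Let $L_{w,n}$ be the closure of $\delta^dJ_{w+1}^{-1}$. It consists of the torus knot $T(w,d)$ and its braid axis, oriented to have linking number $-w$. Put $t_k=kw/p$.

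**Lemma 4.1.** *The link $L_{w,n}$ is admissible, and*
$$\sigma_p(L_{w,n})=\sum_{k=1}^{p-1}\big(1-2nt_k(w-t_k)\big).$$

*Proof.* The link $L_{w,0}$ bounds an annulus with Seifert matrix $(w)$. So it is admissible, with $\sigma_p=p-1$.

We obtain $L_{w,n}$ by $(-1)$-surgery on $n$ longitudes of the axis. Since $p\mid w$, the trace has a branched cover $W$ built from $pn$ two-handles. They are attached along parallel curves on a torus, with framing $-1$ relative to that torus.

Differences of these handles span a negative definite $A_{pn-1}$ lattice. Its rational span contains the orthogonal complement of $H_2(W;\mathbb Q)^G$. The invariant part is negative definite because the quotient is. Hence $W$ is negative definite, and $L_{w,n}$ is admissible.

The branch surface has self-intersection $-nw^2$, so the $G$-signature theorem gives
$$-pn=-pn+\frac{p^2-1}{3p}nw^2+\sigma_p(L_{w,n})-(p-1).$$
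This is the stated formula. ∎

**Proposition 4.2.** *For $n\geq1$, $\ N(-L_{w,n})\le-g_{w,n}-\frac12$.*

Related equivariant computations for Seifert homology spheres appear in [BH2, KPT].

*Proof.* Write $L=L_{w,n}$ and $Y=\Sigma_p(L)$.

*Step 1: a graded singularity.* The link $L$ is the link of $\{y^w=x^d\}\cup\{x=0\}$ with the second component reversed. So $Y$ is the link of the normal surface obtained from $\mathbb C^2$ by adjoining $z$ with
$$z^p=(y^w-x^d)/x.$$
This surface is graded by $\deg x=w$, $\deg y=d$ and $\deg z=nw^2/p$. Its equivariant good resolution is a negative definite star-shaped plumbing [P]. The central curve $E_0$ is rational because $b_1(Y)=0$.

Let $C$ be the reduced ramification divisor on the punctured surface. The canonical bundle there is $\mathcal O((p-1)C)$, so $\mathfrak s_0$ corresponds to its square root $\mathcal L=\mathcal O(hC)$. The pushforward of $\mathcal L$ to $\mathbb C^2\setminus0$ is free on the $z^k$ with $|k|\le h$.

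For $|k|\le h$, call the monomial $z^kx^ry^s$ *positive* if $r,s\ge0$, and *negative* if $r,s\le-1$. The positive monomials form a basis of $H^0(\mathcal L)$, and the negative ones form a basis of $H^1(\mathcal L)$. We label characters so that these monomials span copies of $\mathbb C_k$. The opposite convention changes nothing, since Step 4 treats both $k=h$ and $k=-h$.

Let $P_i$ be the product of the Euler classes $\ell_k$ of the positive monomials of degree $i$. Define $Q_i$ in the same way from the negative monomials. We record two facts.

- One of $P_i,Q_i$ equals $1$, because the degree-$i$ part of $H^*(\mathcal L)$ is the cohomology of a line bundle on $E_0\cong\mathbb P^1$.
- $P_i$ and $Q_j$ are coprime for $i\le j$, because for fixed $k$ every negative monomial has smaller degree than every positive one.

*Step 2: classes from the resolution.* For $i\in\mathbb Z$, consider the extensions of $\mathcal L$ over the resolution whose sections are required to vanish to order $i$ along $E_0$. Let $\mathcal L_i$ be the largest one having nonnegative degree on all the other exceptional curves. It is $G$-equivariant by uniqueness. Let $\mathfrak s_i$ be the canonical spin$^c$ structure twisted by $\mathcal L_i$.

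This is Némethi's computation sequence. Put $e_i=-(c_1(\mathfrak s_i)^2+b_2)/4$, where $b_2$ is the second Betti number of the plumbing. By [OS1, N], $HF^+(-Y,\mathfrak s_0)$ is supported in degrees congruent to the $e_i$ modulo $2$. Its dimension in such a degree $j$ is the number of maximal intervals in $\{i:e_i\le j\}$. (The sequence in [N] starts at the first nef $\mathcal L_i$. Before that point $e_i$ is nonincreasing, so the count is the same.)

Contract the legs of the plumbing. Then $\mathcal L_i$ has no higher direct image, and its pushforward is the sheaf of sections of order at least $i$ along $E_0$. By excision and equivariant Riemann–Roch, $\operatorname{ind}\mathfrak s_i-\operatorname{ind}\mathfrak s_{i+1}$ is the degree-$i$ part of $H^0(\mathcal L)-H^1(\mathcal L)$.

Let $M=H^*_{\mathbb T}(X(-L))$. Dualizing the map (SW2) for $\mathfrak s_i$ and pulling back the Thom class gives an element of $M$ whose image under $\rho$ is
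$$f_i=e(\operatorname{ind}W_L-\operatorname{ind}\mathfrak s_i)=f\prod_{j<i}P_j\prod_{j\ge i}Q_j.$$
Here $f$ is a Laurent monomial in the $\ell_k$, independent of $i$. Also $\deg f_i=e_i-\sigma_p(L)/4$.

*Step 3: these classes generate $M$.* Let $I$ be the $\mathbb F[U,v]$-module generated by the $f_i$. For large $m$ it is generated by $f_{-m},\dots,f_m$.

We claim that $af_{i+1}$ lies in the span of $f_{-m},\dots,f_i$ exactly when $Q_i\mid a$. Sufficiency follows from $Q_if_{i+1}=P_if_i$. For necessity, all the earlier generators are divisible by $f\prod_{j\ge i}Q_j$. So $Q_i$ divides $a\prod_{j\le i}P_j$, and hence divides $a$.

The Poincaré series of $I$ is therefore $\Pi(t)/(1-t^2)^2$, where
$$\Pi(t)=\sum_{i=-m}^{m}t^{\deg f_i}-\sum_{i=-m}^{m-1}t^{\max(\deg f_i,\,\deg f_{i+1})}.$$

By Step 2 and (SW3), $H^*_{S^1}(X(-L))$ has series $\Pi(t)/(1-t^2)$. The Serre spectral sequence over $BG$ then bounds the series of $M$, coefficientwise, by
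$$\frac{\Pi(t)}{(1-t^2)(1-t)}.$$
This is exactly the series of $I\otimes\Lambda(u)$, which is contained in $\rho(M)$. Hence $\rho$ is an isomorphism from $M$ to $I\otimes\Lambda(u)$.

The first part of (3) shows that $f$ has no positive exponent. For $i=\deg z^k$ the polynomial $f_i/f$ is prime to $\ell_k$, so the second part shows that $f$ has no negative exponent. Thus $f=1$.

*Step 4: restriction to $H$.* Let $\ell=\ell_{\pm h}$ be the Euler class of the character defining $H$. It acts injectively on $M$, so the Gysin sequence gives $H_H^*(X(-L))=M/\ell M$. By (3), the map to Tate cohomology is $\rho$ followed by setting $\ell=0$.

Let $\lambda$ be the number of negative monomials of degree at least $\deg z^{-h}$. If $\ell_{-h}\nmid f_i$, then $i\le\deg z^{-h}$, so $\deg f_i\ge2\lambda$. The symmetry $(k,r,s)\mapsto(-k,-1-r,-1-s)$ gives the same conclusion for $\ell_h$. So the map to Tate cohomology vanishes below degree $2\lambda$, and Lemma 3.1(1) gives $\bar\nu(X(L))\le-\lambda$.

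The number $\lambda$ counts triples $(k,r,s)$ with $1\le k\le p-1$, $r,s\ge1$ and $rw+s(nw+1)\le nwt_k$. The last inequality says that $s\le t_k-1$ and $r\le n(t_k-s)-1$. Therefore
$$\lambda=\sum_{k=1}^{p-1}\left(n\binom{t_k}2-t_k+1\right).$$
Pair $k$ with $p-k$, and use Lemma 4.1 and the identity $\binom t2+\binom{w-t}2+t(w-t)=\binom w2$. This gives
$$2\lambda-\tfrac12\sigma_p(L)=(p-1)\left(g_{w,n}+\tfrac12\right).$$
Since $(p-1)N(-L)=2\bar\nu(X(L))+\frac12\sigma_p(L)$, the proposition follows. ∎

**Corollary 4.3.** *On positive braid knots, $q_p$ equals the genus. In particular $q_p$ is a slice-torus invariant.*

*Proof.* We have $J_{w+1}=\sigma_wJ_w\sigma_w$. Deleting the last letter of $\delta^dJ_{w+1}^{-1}$ and destabilizing is a band move from $L_{w,n}$ to $A_{w,n}$. Thus $N(-A_{w,n})\le-g_{w,n}$, and so $q_p(A_{w,n})=g_{w,n}$.

Any positive braid knot $T$ is the closure of a positive braid on $w$ strands for some $w$ divisible by $p$. For large $n$, appending positive generators turns this braid into $\delta^{nw+1}J_w^{-1}$. This gives a cobordism of genus $g_{w,n}-g(T)$ from $T$ to $A_{w,n}$. Hence $q_p(T)\ge g(T)$, and equality follows from $q_p\le g_4$. ∎

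*Proof of Theorem B(1).* The knot $K=K(\delta^{-d})$ is one band move from $-L_{w,n}$. So $q_p(K)\le N(K)\le-g_{w,n}$.

Changing the last, positive, crossing of $K$ and destabilizing gives $-A_{w,n}$. A slice-torus invariant cannot increase when a positive crossing is made negative [Liv, Le]. So $q_p(K)\ge-g_{w,n}$. ∎

## 5. The case $p\nmid w$

Assume $p\nmid w$ and $w>2p$. Closing only the last strand of $J_{w+1}\sigma_w$ gives a $w$-strand string link $T\subset D^2\times I$. The knot $K(\eta)$ is the closure of $\eta T$.

The axis of this closure bounds a disc meeting the knot in $w$ points. In $Y_\eta=\Sigma_p(K(\eta))$, the disc lifts to a surface $F$ with connected boundary $c$ and genus
$$g=(p-1)(w-1)/2\ge2.$$
Cutting $Y_\eta$ along $F$ gives the sutured manifold $Z$ that covers $D^2\times I$ branched along $T$. It does not depend on $\eta$. If $i_\pm:H_1(F)\to H_1(Z)$ are induced by the two copies of $F$, then
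$$H_1(Y_\eta;\mathbb Z)=H_1(Z;\mathbb Z)/(i_+-i_-\eta_*)H_1(F;\mathbb Z).\tag{5}$$

We use the following standard fact, proved by filtering $\mathbb F[G]$ by trivial modules.

$(*)$ If a finite CW pair has $H_j(\,\cdot\,;\mathbb F)=0$, then so does any $G$-cover of it. The cover then also has $H_j(\,\cdot\,;\mathbb Q)=0$.

The exterior $E$ of $T$ is a homology product. By $(*)$, the maps $i_\pm$ are rational isomorphisms.

For a knot, $H^2(\Sigma_p;\mathbb Z)$ has order prime to $p$, so by transfer it has no nonzero invariant element. Thus $\mathfrak s_0$ is the only $G$-invariant spin$^c$ structure on $Y_\eta$.

**Lemma 5.1.** *There is a finite set $\mathcal E\subset H_1(Z;\mathbb Z)$ of non-torsion classes with the following property. If no element of $\mathcal E$ vanishes in $H_1(Y_\eta;\mathbb Z)$, then*
$$\dim\widehat{HFK}(Y_\eta,c,\mathfrak s_0,g)\le1.$$

*Proof.* Juhász proved that $\widehat{HFK}(Y_\eta,c,g)\cong SFH(Z)$. The isomorphism respects the natural affine map from relative spin$^c$ structures on $Z$ to spin$^c$ structures on $Y_\eta$ [J1, J2]. So it suffices to study a Heegaard diagram for $Z$.

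*The diagram.* Up to a $w$-braid, $T$ is the partial closure of $\Delta_{w+1}^2\sigma_w$. It has one maximum and one minimum. A level disc between them meets $T$ in points $x_1,\dots,x_{w+2}$, with $x_{w+2}$ on the returning strand.

The cap projects to the straight arc $a$ from $x_{w+2}$ to $x_{w+1}$. The cup projects to an arc $b$. It is obtained from $a$ by a half twist of $x_w,x_{w+1}$ and a Dehn twist of the same handedness about a circle $\gamma$ enclosing $x_1,\dots,x_{w+1}$. Thus $b$ starts at $x_{w+2}$, runs once around $\gamma$, crosses $a$ once, and ends at $x_w$.

Tube the disc along the cap. Let $\alpha$ be the arc $a$ closed up over the tube, and let $\beta$ be the boundary of a thin neighbourhood of $b$. These curves bound compressing discs on opposite sides, disjoint from $T$. Compressing along either disc leaves a product with $w$ vertical strands. The $p$-fold cover of this genus-one diagram, branched at $x_1,\dots,x_w$, is therefore a sutured diagram for $Z$. It has no periodic domains, since $H_2(Z)=0$.

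The curves $\alpha$ and $\beta$ meet in three points. One, $y_0$, is near $x_{w+2}$. The other two, $y_1$ and $y_2$, are near the crossing of $a$ and $b$. They are the corners of a bigon whose only marked point is $x_w$.

*Non-invariant generators.* Let $\Gamma\subset E$ be the theta graph that joins the centres of the two compressing discs through $y_0,y_1,y_2$. Let $m_1,\dots,m_w$ be the meridian basis of $H_1(E)$.

Up to sign, the cycle through $y_1,y_2$ represents $m_w$. The cycle through $y_0,y_1$ follows $\gamma$, so it represents $m_1+\dots+m_{w-1}$ plus a multiple of $m_w$. Hence $H_1(\Gamma;\mathbb F)\to H_1(E;\mathbb F)$ is injective, and $H_2(E,\Gamma;\mathbb F)=0$. By $(*)$, the map of covers
$$H_1(\widetilde\Gamma;\mathbb Q)\to H_1(\widetilde E;\mathbb Q)$$
is injective. The kernel of $H_1(\widetilde E;\mathbb Q)\to H_1(Z;\mathbb Q)$ is spanned by meridians, which are $G$-invariant.

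A generator $\mathbf x$ of the sutured complex is a perfect matching of $\widetilde\Gamma$, which we regard as a 1-chain. Let $\theta$ generate $G$. The spin$^c$ structures of $\theta\mathbf x$ and $\mathbf x$ differ, up to sign, by the class $e_{\mathbf x}\in H_1(Z)$ of the cycle $\theta\mathbf x-\mathbf x$.

If $e_{\mathbf x}$ is torsion, the preceding paragraph shows that this cycle is $G$-invariant. Its average over $G$ is zero, so $\theta\mathbf x=\mathbf x$. We can therefore take
$$\mathcal E=\{e_{\mathbf x}:\theta\mathbf x\ne\mathbf x\}.$$
Under the hypothesis of the lemma, a non-invariant generator determines a non-invariant spin$^c$ structure on $Y_\eta$. It does not contribute to $\mathfrak s_0$.

*Invariant generators.* There are exactly three, namely the full preimages $\mathbf y_j$ of the $y_j$. The bigon lifts to an embedded empty $2p$-gon connecting $\mathbf y_1$ and $\mathbf y_2$. It is the only domain between them, and it contributes $\pm1$ to the differential. So the homology in $\mathfrak s_0$ has dimension at most one. ∎

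**Lemma 5.2.** *Some $\eta$ satisfies the hypothesis of Lemma 5.1.*

*Proof.* Let $\zeta=e^{2\pi i/p}$. The space $V=H_1(F;\mathbb Q)$ has dimension $w-1$ over $\mathbb Q(\zeta)$. The intersection form induces a nondegenerate skew-Hermitian form $\langle\,,\rangle$ on it, linear in the first variable. A lift of a circle enclosing exactly $p$ branch points is a nonzero isotropic vector.

The braid group acts on $V$ by the reduced Burau representation at $\zeta$. Venkataramana proved that for $w-1\ge2p$ its image is an arithmetic subgroup of the unitary group [V, Theorem 2]. So for each isotropic $\xi$, the transvection
$$u_m(x)=x+m\langle x,\xi\rangle\xi$$
is induced by a pure braid whenever the integer $m$ is sufficiently divisible.

Fix a braid $\eta_0$ whose closure is a knot. Identify $H_1(Z;\mathbb Q)$ with $V$ by $i_-\eta_{0*}$, and let $B$ be the operator corresponding to $i_+$. After multiplying $\eta_0$ by a pure braid, we may assume that $B$ is not scalar. Since $H_1(Y_{\eta_0})$ is finite, $\Psi=(B-1)^{-1}$ exists.

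We claim that there is an isotropic $\xi$ with
$$\langle\Psi\xi,\xi\rangle\ne0,\qquad\langle\Psi e,\xi\rangle\ne0\quad\text{for all }e\in\mathcal E.$$
Over the real subfield of $\mathbb Q(\zeta)$, the isotropic cone is an irreducible quadric with Zariski-dense rational points. So it is enough to satisfy each condition separately. The linear conditions can be met because the cone spans $V$. If $\langle\Psi\xi,\xi\rangle$ vanished on the cone, it would be a multiple of $\langle\xi,\xi\rangle$. Polarization would then make $\Psi$ scalar. This proves the claim.

Multiply $\eta_0$ by a pure braid to get $\eta$ with $\eta_*=\eta_{0*}u_m$. If $e\in\mathcal E$ vanishes in $H_1(Y_\eta)$, then (5) gives $(B-u_m)x=e$ for some $x\in H_1(F;\mathbb Z)$. Thus $x=\Psi e+m\langle x,\xi\rangle\Psi\xi$, and
$$\langle x,\xi\rangle=\frac{\langle\Psi e,\xi\rangle}{1-m\langle\Psi\xi,\xi\rangle}.$$
The right side is nonzero and tends to zero in $\mathbb Q(\zeta)\otimes\mathbb R$ as $m\to\infty$. The left side lies in a fixed lattice. This is impossible for large $m$. ∎

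Fix such an $\eta$ and write $Y=Y_\eta$. Choose $\mu$ so that $\widehat{HFK}(Y,c,\mathfrak s_0,g)$ is supported in Maslov degree $\mu$. By the symmetries of knot Floer homology, the corresponding group for $(-Y,c)$ is supported in degree $2g-\mu$.

Put $K_m=K(\eta\Delta_w^{2pm})$ for $m\in\mathbb Z$. The braid $\Delta_w^{2p}$ lifts to the boundary Dehn twist of $F$, so
$$\Sigma_p(K_m)=Y_{-1/m}(c).$$
The natural bijection of spin$^c$ structures is $G$-equivariant, so it preserves $\mathfrak s_0$.

**Lemma 5.3.** *For large $m$,*
$$\operatorname{top}(\Sigma_p(K_{-m}))+\operatorname{top}(-\Sigma_p(K_m))\le2mg(g-1)-2g+2.$$

*Proof.* By the rational surgery formula [OS2], $\widehat{HF}(Y_{1/m}(c),\mathfrak s_0)$ is the homology of a mapping cone with terms
$$\mathsf A_j=\widehat A_{\lfloor j/m\rfloor},\qquad \mathsf B_j=\widehat{CF}(Y,\mathfrak s_0)\qquad(j\in\mathbb Z)$$
and maps $\mathsf v:\mathsf A_j\to\mathsf B_j$ and $\mathsf h:\mathsf A_j\to\mathsf B_{j+1}$. The gradings inherited from the knot complex are raised by $\kappa_j$ on $\mathsf A_j$ and by $\kappa_j-1$ on $\mathsf B_j$. Here $\kappa_0=0$ and $\kappa_{j+1}=\kappa_j+2\lfloor j/m\rfloor$.

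Filter the complex with the following pieces: $\mathsf A_0$, the cones of $\mathsf v$ for $j\ge1$, and the cones of $\mathsf h$ for $j\le-1$. Put $s=\lfloor j/m\rfloor$.

- Pieces with $|s|\ge g$ are acyclic.
- Pieces with $|s|\le g-2$ have homology in degrees at most $m(g-1)(g-2)+O(1)$.
- For $s=g-1$, the cokernel and kernel of $\mathsf v$ each compute the top knot Floer group, in degrees $\mu$ and $\mu-2$ respectively. So the piece has homology in degrees at most $\kappa_j+\mu-1$, where $\kappa_j\le mg(g-1)-2(g-1)$.
- For $s=1-g$, conjugation symmetry gives the same piece with degrees lowered by $2(g-1)$. Here $\kappa_j\le mg(g-1)$.

Hence for large $m$,
$$\operatorname{top}(Y_{1/m}(c))\le mg(g-1)-2g+1+\mu.$$
The same bound holds for $(-Y)_{1/m}(c)=-\Sigma_p(K_m)$, with $2g-\mu$ in place of $\mu$. Add the two bounds. ∎

**Lemma 5.4.** *For all $m$, $\ \sigma_p(K_{m+1})-\sigma_p(K_m)=-(w^2-1)(p^2-1)/3$.*

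*Proof.* The left side is the signature of the cover $W_1$ of the band cobordism that inserts $\Delta_w^{2p}$. Let $W_2$ be the trace of $(-1)$-surgery on $\partial F$. It has signature $-1$.

The cobordisms $W_1$ and $W_2$ differ by replacing one Lefschetz fibration over the disc, with fibre $F$, by another with the same boundary monodromy. By Novikov additivity, $\sigma(W_1)-\sigma(W_2)$ depends only on $w$ and $p$, and not on the rest of the knot.

We may therefore compute with the closure of $\delta$, which is unknotted. The answer is $\sigma_p(T(w,wp+1))$. This is the signature of the Milnor fibre of $\Sigma(w,p,wp+1)$, which equals $-(w^2-1)(p^2-1)/3$ by Brieskorn's formula. ∎

*Proof of Theorem B(2).* By Proposition 3.2(c) and Lemmas 5.3 and 5.4, for large $m$,
$$\begin{aligned}
(p-1)\big(q_p(K_m)-q_p(K_{-m})\big)&\le(p-1)\big(N(K_m)+N(-K_{-m})\big)\\
&\le2mg(g-1)-2g+2+\tfrac m2(w^2-1)(p^2-1)\\
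&=2mgwp-2g+2.
\end{aligned}$$
Dividing by $p-1$ gives
$$q_p(K_m)-q_p(K_{-m})\le mpw(w-1)-(w-1)+\frac2{p-1}.\tag{6}$$

For a braid $\omega\in B_w$ with knot closure and exponent sum $|\omega|$, put
$$\varepsilon(\omega)=q_p(K(\omega))-\frac{|\omega|+w+1}2.$$
By Corollary 4.3, $\varepsilon$ vanishes on positive braids. In particular it vanishes on $\eta\Delta_w^{2pm}$ for large $m$. So (6) says that
$$\varepsilon(\eta\Delta_w^{-2pm})\ge w-1-\frac2{p-1}.$$

Fix such an $m$. Appending $2k$ positive generators gives a cobordism of genus $k$, so it cannot increase $\varepsilon$. For large $n$, the braid $\eta\Delta_w^{-2pm}$ is obtained from $\delta^{-nw-1}$ in this way. Hence $\varepsilon(\delta^{-nw-1})\ge w-1-\frac2{p-1}$. Equivalently,
$$q_p\big(K(\delta^{-nw-1})\big)\ge-n\binom w2+w-\frac2{p-1}=-g_{w,n}+1-\frac2{p-1}.$$
Adding $q_p(A_{w,n})=g_{w,n}$ completes the proof. ∎
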